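\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title[The endpoint theorem for bilinear circular averages]
{A short proof of the endpoint theorem for bilinear circular averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei proved that the bilinear circular average maps
$L^1(\R)\times L^1(\R)$ to $L^{1/2,\infty}(\R)$ but not to
$L^{1/2}(\R)$. We give a short, self-contained proof of the whole
theorem. Neither input is decomposed. Both halves come from the
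arcsine kernel $k(s)=(2-s^2)^{-1/2}$ on $(0,\sqrt2)$: the weak
estimate holds because $k$ is monotone and integrable, and the
strong estimate fails because $k$ is not square integrable.
\end{abstract}

\maketitle

\section{Introduction}

The bilinear circular average of two functions on $\R$ is
\[
 \A(f,g)(x)=\int_0^{2\pi}f(x-\cos\theta)\,g(x-\sin\theta)\,d\theta .
\]
Operators of this kind go back to Oberlin~\cite{Oberlin}. Christ and
Zhou \cite[Lemma~2.2]{CZ} proved that $\A$ maps $L^p\times L^q$ to
$L^{pq/(p+q)}$ for $p,q>1$. For the analogous spherical average on
$\R^d$, $d\ge2$, Iosevich, Palsson and Sovine~\cite{IPS} proved the
endpoint bound $L^1\times L^1\to L^{1/2}$. Borges
\cite[Question~5.2]{Borges} asked whether it holds for $d=1$.
Wei \cite[Theorem~1.1]{Wei} settled the question with the following
theorem, stated there with an unspecified constant in place of $13$.

\begin{theorem}\label{thm:main}
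\textup{(a)} For all $f,g\in L^1(\R)$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
 |\{x:\A(|f|,|g|)(x)>\lambda\}|
 \le 13\left(\frac{\norm f_1\norm g_1}{\lambda}\right)^{1/2}.
\end{equation}
In particular, the integral defining $\A(f,g)$ converges absolutely
almost everywhere, and
$\norm{\A(f,g)}_{L^{1/2,\infty}}\le13^2\norm f_1\norm g_1$.

\textup{(b)} There are nonnegative $f_n,g_n\in C_c^\infty(\R)$ with
$\norm{f_n}_1=\norm{g_n}_1=1$ and
$\norm{\A(f_n,g_n)}_{L^{1/2}}\to\infty$.

\textup{(c)} There are nonnegative compactly supported
$f,g\in L^1(\R)$, both of norm one, with
$\int_\R\A(f,g)^{1/2}\,dx=\infty$.
\end{theorem}

Here $\norm H_{L^{1/2}}=(\int|H|^{1/2})^2$ and
$\norm H_{L^{1/2,\infty}}=\sup_{\lambda>0}\lambda|\{|H|>\lambda\}|^2$.

\subsection*{The previous proof}
To our knowledge, Wei's is the only earlier proof. For (a), it
isolates small arcs around the two angles at which
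$(x,\theta)\mapsto(x-\cos\theta,x-\sin\theta)$ has a fold. There it
applies the Calder\'on--Zygmund decomposition to both inputs and
estimates four terms. The main term is a sum over pairs of bad
intervals, split according to their lengths and distance. The rest of
the circle is handled by a separate localization argument in $L^{1/2}$.

For (b) and (c), Wei estimates $\A$ pointwise from below on two
translates of $s^{-1}(\log(1/s))^{-3/2}$, and then truncates smoothly.
Cen \cite[Lemma~2.4]{Cen} later used a test of the same type for a
model fold.

\subsection*{What is new}
We deduce (a) from the following $L^1$ estimate. Its exceptional set
depends on only one of the two inputs.

\begin{proposition}\label{prop:key}
Let $0\le g\in L^1(\R)$ and $\alpha>0$. There is a closed set
$E\subset\R$ with $|\R\setminus E|\le4\norm g_1/\alpha$ such that
\begin{equation}\label{eq:key}
 \int_E\A(f,g)\,dx\le(2\pi+4)\,\alpha\norm f_1
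 \qquad\text{for all }0\le f\in L^1(\R).
\end{equation}
\end{proposition}

Since $E$ does not depend on $f$, Tonelli's theorem removes $f$ from
the problem. What remains is a one-variable integral of $g$ against a
truncation of the increasing function
\[
 k(s)=\frac1{\sqrt{2-s^2}}\qquad(0<s<\sqrt2),
\]
and the layer-cake formula bounds it directly. There is no
Calder\'on--Zygmund decomposition, no sum over pairs of intervals or
over scales, and no separate argument away from the folds.

For (b) we let $f$ tend to a point mass, which reduces the claim to
$k\notin L^2$. Part (c) follows from this construction by positivity.
No estimates for logarithmic test functions are needed.

\subsection*{Sources of the ideas}
From Wei's proof we keep the plan of proving an $L^1$ bound off an
exceptional set, and the observation that removing such a set gives a
lower bound for the Jacobian. Integrating in $x$ to bring out the
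density of the difference of the two translations is the approach of
\cite{IPS}; see also \cite{Cen}. Lemma~\ref{lem:HL} is the classical
Hardy--Littlewood inequality, with its usual covering proof. Slicing a
monotone kernel into intervals is the standard way to compare it with
the maximal function; compare \cite[Chapter~III, \S2]{Stein}. The
passage from (b) to (c) is the usual condensation of singularities.
No result from these references is assumed below.

\subsection*{Conventions}
We use Borel representatives, and nonnegative integrals may be
infinite. If $Z\subset\R$ is null, Tonelli's theorem shows that for
almost every $x$ the set of $\theta$ with $x-\cos\theta\in Z$ or
$x-\sin\theta\in Z$ is null. So changing $f$ and $g$ on null sets
changes $\A(f,g)$ only on a null set.

\section{The weak estimate}

Fix $0\le g\in L^1(\R)$ and $\alpha>0$. Call a bounded open interval
$I$ \emph{heavy} if $\int_Ig>\alpha|I|$, and let $\Omega$ be the union
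of all heavy intervals.

\begin{lemma}\label{lem:HL}
We have $|\Omega|\le2\norm g_1/\alpha$. If $J$ is a bounded interval
and $c$ is one of its endpoints, then
\begin{equation}\label{eq:interval}
 \int_Jg\le\alpha\bigl(|J|+\dist(c,\R\setminus\Omega)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Cover a compact subset of $\Omega$ by a minimal finite family of heavy
intervals. No point lies in three of them, since among three intervals
with a common point, one is contained in the union of the other two.
Their total length is therefore at most $2\norm g_1/\alpha$, and the
first claim follows by inner regularity.

If $p\notin\Omega$ and $\varepsilon>0$, then $J\cup\{p\}$ lies in an
open interval of length $|J|+|c-p|+\varepsilon$. This interval
contains $p$, so it is not heavy. Taking the infimum over $p$ and
$\varepsilon$ gives \eqref{eq:interval}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
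Let
\[
 E=\{x:\ x+1/\sqrt2\notin\Omega\ \text{ and }\ x-1/\sqrt2\notin\Omega\}.
\]
This set is closed, and
$|\R\setminus E|\le2|\Omega|\le4\norm g_1/\alpha$. By Tonelli's theorem
and the translation $u=x-\cos\theta$,
\begin{equation}\label{eq:tonelli}
 \int_E\A(f,g)\,dx
 =\int_\R f(u)\int_0^{2\pi}
 \1_E(u+\cos\theta)\,g(u+\cos\theta-\sin\theta)\,d\theta\,du .
\end{equation}
Fix $u$, and cut the circle into four open arcs at the odd multiples
of $\pi/4$. It suffices to show that each arc contributes at most
$(\pi/2+1)\alpha$ to the inner integral.

On such an arc $\cos\theta-\sin\theta=\sigma s$, where the sign
$\sigma=\pm1$ is constant and $s$ runs monotonically over
$(0,\sqrt2)$. Moreover,
\[
 |ds/d\theta|=|\cos\theta+\sin\theta|=\sqrt{2-s^2}=1/k(s).
\]
Put $c=u+\sigma\sqrt2$ and $\rho=\dist(c,\R\setminus\Omega)$. If
$u+\cos\theta\in E$, then the point $u+\cos\theta+\sigma/\sqrt2$ lies
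outside $\Omega$. Hence
\[
 \rho\le\Bigl|\cos\theta-\frac{\sigma}{\sqrt2}\Bigr|
 =\frac12\bigl|(\cos\theta+\sin\theta)-\sigma(\sqrt2-s)\bigr|
 \le\sqrt{2-s^2},
\]
where the last step uses $0<\sqrt2-s\le\sqrt{2-s^2}$. Thus
$k(s)\le1/\rho$ wherever the integrand is nonzero (with $1/0=\infty$),
and the arc contributes at most
\[
 Q=\int_0^{\sqrt2}g(u+\sigma s)\min\{k(s),1/\rho\}\,ds .
\]

Since $k$ increases to $\infty$, each level set
$J_h=\{s\in(0,\sqrt2):k(s)>h\}$ is an interval with right endpoint
$\sqrt2$. So $u+\sigma J_h$ is an interval with endpoint $c$. The
layer-cake formula and \eqref{eq:interval} give
\begin{equation}\label{eq:layers}
\begin{aligned}
 Q=\int_0^{1/\rho}\Bigl(\int_{u+\sigma J_h}g\Bigr)\,dh
 &\le\alpha\int_0^{1/\rho}\bigl(|J_h|+\rho\bigr)\,dh\\
 &\le\alpha\Bigl(\int_0^{\sqrt2}k(s)\,ds+1\Bigr)
 =\Bigl(\frac\pi2+1\Bigr)\alpha .
\end{aligned}
\end{equation}
If $\rho=0$, the summand $\rho$ contributes nothing and the same bound
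holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
If either input vanishes almost everywhere, so does the average.
Otherwise, to prove \eqref{eq:weak} we may assume by homogeneity that
$f,g\ge0$ and $\norm f_1=\norm g_1=1$. Apply
Proposition~\ref{prop:key} with $\alpha=\frac23\sqrt\lambda$.
Chebyshev's inequality on $E$ gives
\[
 |\{\A(f,g)>\lambda\}|
 \le|\R\setminus E|+\frac1\lambda\int_E\A(f,g)\,dx
 \le\frac4\alpha+\frac{(2\pi+4)\alpha}{\lambda}
 <\frac{13}{\sqrt\lambda}.
\]
For general $f,g$, letting $\lambda\to\infty$ in \eqref{eq:weak} shows
that $\A(|f|,|g|)$ is finite almost everywhere. The quasi-norm bound
then follows from $|\A(f,g)|\le\A(|f|,|g|)$.
\end{proof}

\section{Failure of the strong estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and \textup{(c)}]
Since $\int_1^{\sqrt2}k^2\,ds=\infty$, we can choose
$\eta\in C_c^\infty((1,\sqrt2))$ with $0\le\eta\le1$ so that
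$N=\norm{\eta k}_2$ is as large as we please. The function
$g=(\eta k/N)^2$, extended by zero, is nonnegative and smooth, and
\[
 \norm g_1=1,\qquad
 \int_1^{\sqrt2}g^{1/2}k\,ds
 =\frac1N\int_1^{\sqrt2}\eta k^2\,ds\ge N .
\]
For $0<\varepsilon<1$, let $\varphi_\varepsilon\ge0$ be smooth,
supported in $[-\varepsilon,\varepsilon]$, and of integral one. In the
definition of $\A$, keep only $\pi<\theta<2\pi$ and substitute
$y=\cos\theta$. Since $d\theta/dy\ge1$, for $|x|<1$ we get
\[
 \A(\varphi_\varepsilon,g)(x)
 \ge\int_{-1}^1\varphi_\varepsilon(x-y)\,
      g\bigl(x+\sqrt{1-y^2}\bigr)\,dy
 \xrightarrow[\varepsilon\to0]{}g\bigl(x+\sqrt{1-x^2}\bigr).
\]
The map $x\mapsto s=x+\sqrt{1-x^2}$ takes $(0,1/\sqrt2)$ onto
$(1,\sqrt2)$. Its inverse is $x=\frac12(s-\sqrt{2-s^2})$, so
$dx/ds=\frac12(1+sk(s))\ge\frac12k(s)$. By Fatou's lemma,
\[
 \liminf_{\varepsilon\to0}\int_\R\A(\varphi_\varepsilon,g)^{1/2}\,dx
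 \ge\frac12\int_1^{\sqrt2}g^{1/2}k\,ds\ge\frac N2 .
\]
Taking $N$ large and then $\varepsilon$ small, we obtain for each
$n\ge1$ nonnegative $f_n,g_n\in C_c^\infty(\R)$, supported in $[-2,2]$
and of integral one, with
\[
 \int_\R\A(f_n,g_n)^{1/2}\,dx\ge4^n .
\]
This proves (b).

For (c), let $f=\sum_{n\ge1}2^{-n}f_n$ and $g=\sum_{n\ge1}2^{-n}g_n$.
These functions are nonnegative, are supported in $[-2,2]$, and have
$L^1$ norm one. By positivity, $\A(f,g)\ge4^{-n}\A(f_n,g_n)$. Hence
$\int_\R\A(f,g)^{1/2}\,dx\ge2^n$ for every $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The proof of (a) does not depend on exact formulas for the circle. It
also gives Wei's estimate for general folds \cite[Lemma~2.1]{Wei}.
Suppose that $\phi,\psi\in C^1([-\delta,\delta])$ and $c_0,C_0>0$
satisfy
\[
 |\phi(t)|\le C_0|t|,\qquad 0<\psi(t)\le C_0t^2,\qquad
 |\psi'(t)|\ge c_0|t|\qquad(0<|t|\le\delta).
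\]
For nonnegative $f,g\in L^1(\R)$, let
\[
 T(f,g)(x)=\int_{-\delta}^\delta
 f(x+\phi(t))\,g(x+\phi(t)+\psi(t))\,dt .
\]
Take $E=\R\setminus\Omega$. The inner integral in \eqref{eq:tonelli}
becomes
\[
 \int_{-\delta}^\delta\1_E(u-\phi(t))\,g(u+\psi(t))\,dt .
\]
Put $\rho=\dist(u,E)$, and substitute $s=\psi(t)$ on each side of
$t=0$. Where the integrand is nonzero we have $\rho\le C_0|t|$ and
$s\le C_0t^2$, so $|dt/ds|\le C\min\{s^{-1/2},1/\rho\}$. The
computation \eqref{eq:layers}, with $c=u$ and with $s^{-1/2}$ on
$(0,C_0\delta^2)$ in place of $k$, gives
$\int_ET(f,g)\le C'\alpha\norm f_1$. Here $C$ and $C'$ depend only on
$c_0,C_0,\delta$. The weak estimate for $T$ follows from Chebyshev's
inequality as before.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Borges}
T.~Borges,
\emph{Survey on bilinear spherical averages and associated maximal
operators},
J. Geom. Anal. \textbf{36} (2026), article 94; arXiv:2502.02765.

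\bibitem{Cen}
X.~Cen,
\emph{Strong endpoint estimates for bilinear spherical averaging
operators on closed hypersurfaces and curved patches},
arXiv:2611.18061 (2026).

\bibitem{CZ}
M.~Christ and Z.~Zhou,
\emph{A class of singular bilinear maximal functions},
arXiv:2203.16725.

\bibitem{IPS}
A.~Iosevich, E.~A.~Palsson and S.~R.~Sovine,
\emph{Simplex averaging operators: quasi-Banach and $L^p$-improving
bounds in lower dimensions},
J. Geom. Anal. \textbf{32} (2022), article 87; arXiv:2109.09017.

\bibitem{Oberlin}
D.~M.~Oberlin,
\emph{Multilinear convolutions defined by measures on spheres},
Trans. Amer. Math. Soc. \textbf{310} (1988), 821--835.

\bibitem{Stein}
E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Wei}
X.~Wei,
\emph{Endpoint estimates for the bilinear circular averaging operator},
arXiv:2610.24465 (2026).

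\end{thebibliography}

\end{document}
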